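\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\D{\mathcal D}
\newcommand\A{\mathfrak A}
\newcommand\Pol{\operatorname{Pol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}
\title{Hyperk\"ahler structures on multiplicity free Hamiltonian Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
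\begin{document}
\begin{abstract}
Knop asked whether every Stein manifold with a multiplicity free Hamiltonian action of a complex torus carries a compatible hyperk\"ahler structure. We show that the answer is negative for tori of every dimension $n\geqslant 2$, although the metric is allowed to be incomplete. We find a necessary and sufficient condition for existence for all smooth affine varieties, and for all Stein manifolds whose quotient has connected real hyperplane sections. The proofs rest on a structure theorem: the potential of any such metric extends to all values of the real moment map, and its singularities are given by a measure on flats of codimension three.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $T=\t/2\pi\Lambda$ be a compact torus of dimension $n$ and $T_\C$ its complexification. Let $X$ be a connected Stein manifold of dimension $2n$ with a holomorphic symplectic form $\omega$ and an effective Hamiltonian action of $T_\C$. The moment map $\mu:X\to\t_\C^*$ satisfies $d\la\mu,\xi\ra=\omega(\xi_*,\cdot)$. Such an $X$ is called {\it multiplicity free}, or {\it MF}. For a hyperk\"ahler structure $(g,I,J,K)$ on $X$ put $\omega_A=g(A\cdot,\cdot)$. We call the structure {\it compatible} if
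\begin{itemize}
\item[(HK1)] $I$ is the given complex structure and $\omega_J+i\omega_K=\omega$;
\item[(HK2)] $T$ preserves the structure and has a moment map $\mu_I$ for $\omega_I$.
\end{itemize}

By Delzant's construction \cite{Del}, every compact symplectic toric manifold is K\"ahler. Losev \cite{L} classified MF Stein manifolds and ended his paper with the corresponding question, due to Knop (\cite{L}, Problem 6.1): {\it does every $X$ admit a compatible hyperk\"ahler structure?} The basic examples are the hypertoric manifolds of \cite{BD}. Complete toric hyperk\"ahler metrics were classified by Bielawski \cite{B} and by Dancer and Swann \cite{DS}, and their moment maps identify $X/T$ with $\R^{3n}$. Knop's question does not require completeness, so these results do not decide it. In this paper we answer the question and determine which affine varieties have such a structure.

We use the following invariants from \cite{L}. The categorical quotient $\pi:X\to Y$ is a Stein manifold, and $\mu=\psi\circ\pi$ for an \'etale map $\psi:Y\to\t_\C^*$. Let $\A$ be the real vector space of affine functions $\ell=\la k,\cdot\ra-a$ on $\t_\C^*$ with $k\in\t$, $a\in\C$. The zero set of a nonconstant $\ell\in\A$ is a {\it real hyperplane}, and a connected component of its preimage in $Y$ is a {\it leaf}. The components $X_D$ of codimension 2 of the fixed loci of circle subgroups project onto a locally finite set $\D$ of leaves $D$. Choose a primitive generator in $\Lambda$ for every circle subgroup, and let $k_D$ be the one corresponding to $D$. Then $\la k_D,\psi\ra$ is constant on $D$.

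Let $X^+$ be the set of points $P\in X$ such that $\exp(isk_D)P$ has no limit as $s\to+\infty$ for any $D\in\D$ through $\pi(P)$. It is open, and it is a principal $T_\C$-bundle over $Y$ (compare \cite{L}, Lemma 2.7). If $\eta$ is a connection form on $X^+$ and $\lambda\in\t_\C^*$, then $\frac1{2\pi}(\omega+d\la\mu-\lambda,\eta\ra)$ descends to a closed form on $Y$. Its class is an affine function of $\lambda$ with real linear part, that is, an element
$$c(X)\in H^2(Y,\A).$$
For a free action, $c(X)$ consists of the class $c_0$ and the real images of the classes $c_1,\dots,c_n$ of \cite{L}.

\begin{Thm}\label{Thm:1}
Suppose $X$ has a compatible hyperk\"ahler structure. Then $c(X)$ vanishes on every class in $H_2(Y,\R)$ whose intersection number with each leaf is zero.
\end{Thm}

\begin{Ex}\label{Ex:1}
Let $X=(\C^\times)^4$ with coordinates $e^{iw_1},e^{iw_2},z_1,z_2$, let $T_\C$ translate $w$, and let
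$$\omega=dw_1\wedge dz_1+dw_2\wedge dz_2+\varepsilon\,\frac{dz_1\wedge dz_2}{z_1z_2}.$$
Here $Y=(\C^\times)^2$, every leaf is a principal divisor, and $c(X)\neq0$ for $\varepsilon\ne0$. So $X$ has a flat compatible structure for $\varepsilon=0$ and no compatible structure otherwise. Products with $T^*\C^\times$ give such examples for all $n\geqslant2$.
\end{Ex}

Next we describe the data from which a metric can be built. A {\it wall} is a pair $(\ell,Z)$ of the following kind. The function $\ell\in\A$ is nonconstant, $\ell\circ\psi$ factors holomorphically through a surjective holomorphic map $\varpi:Y\to C$ onto a Riemann surface, and $Z$ is a fiber of $\varpi$ on which $\ell\circ\psi=0$. Then $C$ is \'etale over $\C$, the divisor $Z$ is a disjoint union of leaves, and $[Z]=0$ in $H^2(Y,\R)$. The whole preimage of a real hyperplane, if nonempty, is a wall.

An {\it arrangement for $X$} is a finite family of walls $(\ell_\alpha,Z_\alpha)$, together with numbers $t_\alpha\in\R$ and partitions $Z_\alpha=Z_\alpha^+\sqcup Z_\alpha^0\sqcup Z_\alpha^-$ into unions of leaves, subject to the three conditions below. We write $k_\alpha$ for the linear part of $\ell_\alpha$ and put $s_\alpha(x)=\la k_\alpha,x\ra-t_\alpha$ for $x\in\t^*$.
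\begin{itemize}
\item[(A1)] All leaves of $Z_\alpha^0$ belong to $\D$. Each $D\in\D$ lies in $Z_\alpha^0$ for exactly one $\alpha$, and then $k_\alpha=k_D$.
\item[(A2)] For every $y\in Y$ there is $x\in\t^*$ such that $s_\alpha(x)$ has sign $\epsilon\in\{+,0,-\}$ whenever $y\in Z_\alpha^\epsilon$.
\item[(A3)] $c(X)=\sum_\alpha\ell_\alpha\otimes[Z_\alpha^-]$.
\end{itemize}

\begin{Thm}\label{Thm:2}
The manifold $X$ has a compatible hyperk\"ahler structure in each of the following cases:
\begin{enumerate}
\item there is an arrangement for $X$;
\item $c(X)=0$ and the set $\D$, possibly infinite, can be partitioned into walls.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{Thm:3}
Suppose $X$, $\omega$ and the action are affine algebraic or, more generally, that $\psi$ is a morphism of affine varieties and $\D$ is finite. Then $X$ has a compatible hyperk\"ahler structure if and only if there is an arrangement for $X$.
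\end{Thm}

No growth condition is imposed on the metric in these theorems. Examples \ref{Ex:2} and \ref{Ex:3} show that nonzero classes $c(X)$ do occur, and that (A2) gives a second obstruction, independent of $c(X)$. The latter is similar in spirit to Tolman's obstruction to invariant K\"ahler structures \cite{T}. Theorems \ref{Thm:1} and \ref{Thm:2} immediately give the following.

\begin{Cor}
If $n=1$, a compatible structure always exists. If $n$ is arbitrary and every real hyperplane has connected or empty preimage in $Y$, it exists if and only if $c(X)=0$.
\end{Cor}

The paper is organized as follows. Section \ref{S:gen} translates the problem into linear differential equations on an unknown domain $\Omega\subset\t^*\times Y$. In Section \ref{S:cur} we show that $\Omega$ has polar complement and describe the singularities of a solution. Section \ref{S:obs} expresses $c(X)$ through these singularities and proves Theorem \ref{Thm:1}. Theorems \ref{Thm:2} and \ref{Thm:3} are proved in Sections \ref{S:ex} and \ref{S:alg}. Section \ref{S:open} states what remains open. We use classical potential theory freely, see \cite{AG}.

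\section{Generalities on systems of potentials}\label{S:gen}
A basis of $\Lambda$ identifies $\t$ and $\t^*$ with Euclidean $\R^n$. Let $x_j$ be the coordinates on $\t^*$ and $z_j=p_j+iq_j$ those on $\t_\C^*$. The $z_j$ also serve as local coordinates on $Y$. On $\t^*\times Y$ the operators $\partial$, $d^c=i(\bar\partial-\partial)$ and $dd^c$ act in the variables $z$ only, while $\Delta$ is the Laplacian in all $3n$ variables. For a symmetric matrix $\Phi$ put
$$\Phi^\flat=\sum\Phi_{jl}\,dp_j\wedge dq_l=\frac i2\sum\Phi_{jl}\,dz_j\wedge d\bar z_l.$$

We recall the local model (\cite{L}, Theorem 2.4). Let $D_1,\dots,D_d$ be the elements of $\D$ through $y$. Then the $k_{D_j}$ form a part of a basis of $\Lambda$. Over a neighborhood of $y$, the manifold $X$ is isomorphic to
\begin{equation}\label{eq:model}
M=(\C^2)^d\times(T^*\C^\times)^{n-d},
\end{equation}
with moment map shifted by $\psi(y)$. The $j$-th circle acts on the $j$-th copy of $\C^2$ by $(e^{-i\theta}v_j,e^{i\theta}v_j')$, and $X^+$ is given by $v_1\cdots v_d\ne0$.

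\begin{defi}
A {\it system of potentials} on $Y$ consists of an open set $\Omega\subset\t^*\times Y$ with nonempty convex fibers $\Omega_y$, an open covering $(U_\iota)$ of $Y$, and smooth maps $u=u^\iota:\Omega|_{U_\iota}\to\t$ such that
\begin{itemize}
\item[(P1)] the matrix $\Phi_{jl}=\partial u_j/\partial x_l$ is symmetric, positive definite and independent of $\iota$, and $u(\cdot,y):\Omega_y\to\t$ is bijective;
\item[(P2)] $\partial u_j/\partial z_l=\partial u_l/\partial z_j$;
\item[(P3)] $dd^cu_j+\partial\Phi^\flat/\partial x_j=0$.
\end{itemize}
\end{defi}

The derivatives of $\Phi_{jl}$ in $x_m$, in $z_m$ and in $\bar z_m$ are then symmetric in $j,l,m$. The differences $u^\iota-u^{\iota'}$ do not depend on $x$, are pluriharmonic and satisfy (P2). So they form a cocycle in the sheaf $\mathcal P\cong\mathcal O_Y/\A$ of functions $\Im(\partial h/\partial z)$ with $h$ holomorphic. Below we use coverings with contractible intersections.

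\begin{Lem}\label{Lem:class}
Let $\Im(\partial h_{\iota\iota'}/\partial z)$ be a cocycle in $\mathcal P$. Let $\eta^\iota$ be $\t_\C$-valued currents of degree 1 with $\eta^\iota-\eta^{\iota'}=-d(\partial h_{\iota\iota'}/\partial z)$. Then the currents $\frac1{2\pi}d\la z-\lambda,\eta^\iota\ra$ glue to a closed current on $Y$. Taking its class $c(\lambda)$ defines an isomorphism $H^1(Y,\mathcal P)\to H^2(Y,\A)$.
\end{Lem}
\begin{proof}
We have $\la z-\lambda,\eta^\iota-\eta^{\iota'}\ra=d(h_{\iota\iota'}+\la\lambda-z,\partial h_{\iota\iota'}/\partial z\ra)$. The \v Cech coboundary of the functions in brackets is the value at $\lambda$ of the $\A$-valued cocycle $\delta h$. So up to a constant factor our map is the connecting homomorphism of $0\to\A\to\mathcal O_Y\to\mathcal P\to0$. It is bijective because $Y$ is Stein.
\end{proof}

Thus a system of potentials has a {\it class} $c\in H^2(Y,\A)$. The next statement is the generalized Gibbons--Hawking ansatz of \cite{HKLR}, \cite{PP}, in the form we need.

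\begin{Prop}\label{Prop:GH}
The manifold $X^+$ has a compatible hyperk\"ahler structure if and only if $Y$ has a system of potentials of class $c(X)$. Here $x=\mu_I$, the set $\Omega$ is the image of $(\mu_I,\pi)$, and $\Phi^{-1}$ is the Gram matrix of the basic velocity fields $\xi_j$.
\end{Prop}
\begin{proof}
Local lagrangian sections give coordinates $w=\theta+iu$, $z$ on $X^+$ with $\omega=\sum dw_j\wedge dz_j$ and $w^\iota-w^{\iota'}=\partial h_{\iota\iota'}/\partial z$. A connection form is $dw^\iota+\eta^\iota$, so the class of this cocycle is $c(X)$.

Take a compatible structure. On a fiber of $\pi$ the map $u\mapsto x$ has Jacobian $\Phi^{-1}$, so it is the gradient of a strictly convex function on $\t$. Hence it is a diffeomorphism onto an open convex set (\cite{R}, Theorem 26.5), and $u$ becomes a function of $(x,y)$ satisfying (P1). Put $\vartheta_j=\sum\Phi_{jl}\,g(\xi_l,\cdot)$. The span of the $\xi_j$ and its images under $I,J,K$ are mutually orthogonal, whence
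\begin{equation}\label{eq:GH}
\omega_I=\sum\vartheta_j\wedge dx_j+\Phi^\flat,\qquad
\omega=\sum_j\Big(\vartheta_j+i\sum_l\Phi_{jl}dx_l\Big)\wedge dz_j.
\end{equation}
The form in brackets has type $(1,0)$ and agrees with $dw_j$ on the orbits. So it equals $dw_j+\sum b_{jl}dz_l$, and $b$ is symmetric by the formula for $\omega$. Comparing imaginary parts gives $b_{jl}=-2i\,\partial u_j/\partial z_l$. This yields (P2) and $\vartheta_j=d\theta_j+d^cu_j$. Now $d\omega_I=0$ is equivalent to (P3).

Conversely, take a system of class $c(X)$. After adding sections of $\mathcal P$ we may assume $u^\iota-u^{\iota'}=\Im(\partial h_{\iota\iota'}/\partial z)$. The maps $(\theta,x,y)\mapsto(\theta+iu^\iota,y)$ identify $T\times\Omega|_{U_\iota}$ with $X^+|_{U_\iota}$, and $x$ and $\vartheta_j=d\theta_j+d^cu_j$ are globally defined. By the same computation, the forms (\ref{eq:GH}) are closed and the second one is $\omega$. They are the fundamental forms of an almost hyperhermitian structure, which is therefore hyperk\"ahler.
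\end{proof}

\section{The currents $S_x$}\label{S:cur}
Fix a system of potentials on $Y$. For $x\in\t^*$ let $E_x=\{y\mid x\notin\Omega_y\}$, a closed subset of $Y$. Let $\mathcal F$ be the space of triples $f=(k,t,a)$ with $k\in\t$, $|k|=1$, $t\in\R$, $a\in\C$. We put $-f=(-k,-t,-a)$ and $\ell_f=\la k,\cdot\ra-a$.

\begin{Thm}\label{Thm:str}
The sets $E_x$ are locally pluripolar, and $u,\Phi$ are locally integrable on $\t^*\times U_\iota$. There are a finite measure $\nu$ on $\mathcal F$, invariant under $f\mapsto-f$, and a measurable family of effective $\R$-divisors $Z_f$ supported on $\{\ell_f\circ\psi=0\}$, with the following properties.
\begin{enumerate}
\item For almost all $f$ and all $y\in\supp Z_f$ we have $\Omega_y\subset\{x\mid\la k,x\ra<t\}$.
\item Put $S_x=2\pi\int(\la k,x\ra-t)_+[Z_f]\,d\nu(f)$. In the sense of distributions on $\t^*\times U_\iota$ we have $\partial u_j/\partial x_l=\Phi_{jl}$, condition (P2), and
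\begin{equation}\label{eq:S}
dd^cu_j+\partial\Phi^\flat/\partial x_j=-\partial S/\partial x_j.
\end{equation}
\end{enumerate}
\end{Thm}

The proof follows three lemmas. Choose a ball $B\subset\t^*$ with center $x_0$ and radius $\rho$ and a coordinate ball $U\subset Y$ such that $B\times U\Subset\Omega|_{U_\iota}$. The form $\Phi^\flat(x_0,\cdot)$ is closed. So by (P3) there is a real function $F$ on $\Omega|_U$ with $\partial F/\partial x=u$ and $dd^cF=-\Phi^\flat$. By (\ref{eq:GH}), the Legendre transform $\mathcal K(u,y)=\la x,u\ra-F(x,y)$ is a K\"ahler potential for $\omega_I$ on $T_\C\times U$. Extend $F$ to $\t^*\times U$ by
$$F(x,y)=\sup_u\,(\la x,u\ra-\mathcal K(u,y)).$$
This function is convex in $x$ and equals $+\infty$ for $x\notin\overline{\Omega_y}$. Kiselman's minimum principle \cite{K} says that the infimum over $w$ of a plurisubharmonic (psh) function on $\C^n\times U$ independent of $\Re w$ is psh or identically $-\infty$. This applies to $-F(x,\cdot)$.

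\begin{Lem}\label{Lem:polar}
For every $x$ the function $-F(x,\cdot)$ is not identically $-\infty$, and $E_x\cap U$ is pluripolar.
\end{Lem}
\begin{proof}
The map $(u,y)$ is a homeomorphism $\Omega|_U\to\t\times U$. So $|u|\to\infty$ at every boundary point of $\Omega$ in $\t^*\times U$. The inequality $\la u(x,y)-u(x',y),x-x'\ra\geqslant0$ with $x'=x_0+\rho u/|u|$ gives
$$\la u,x-x_0\ra\geqslant\rho|u|-\mathrm{const}\cdot(1+|x|).$$
Fix $v\in\t^*\setminus0$ and $y_0\in U$. As in \cite{B}, we restrict to a three-dimensional slice
$$\Pi=\{(x_0+sv,\,y_0+\tau v)\mid s>0,\ \tau\in\C,\ |\tau|<\delta\}.$$
By (P3), the function $\la u,v\ra$ is harmonic on $\Pi\cap\Omega$. It tends to $+\infty$ at the boundary of this set in $\Pi$. Its extension by $+\infty$ is therefore superharmonic on $\Pi$, hence finite almost everywhere. So $\Pi\cap\Omega$ has points with $s>1$, and by convexity $x_0+v\in\Omega_y$ for some $y\in U$. This is the first claim. If $x\notin\Omega_y$, then $2x-x_0\notin\overline{\Omega_y}$. So $F(2x-x_0,\cdot)=+\infty$ on $E_x\cap U$.
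\end{proof}

For a psh function $\phi$ put $\Pol(\phi)=\mathbf 1_{\{\phi=-\infty\}}dd^c\phi$. We need three facts.
\begin{itemize}
\item[(a)] $\Pol(\phi)$ is closed (\cite{BEGZ}, Theorem 1.8 with $p=1$).
\item[(b)] The Riesz measure of a subharmonic function does not charge polar sets on which the function is finite. So, for any constant Hermitian metric $H$, the trace $\tr_H\Pol(\phi)$ is the part of $\tr_Hdd^c\phi$ carried by a polar set.
\item[(c)] If $v\in L^1_{loc}$ and $\Delta v$ is a measure, then so is $\Delta v_+$, and $(-\Delta v_+)_c=((-\Delta v)_c)_+$. Here the index $c$ denotes the part carried by a set of zero Newtonian capacity (\cite{BP}, Theorem 1.1).
\end{itemize}
Applying (c) to $\phi_1-\phi_2$ and the Laplacian of $H$, we get
\begin{equation}\label{eq:min}
\tr_H\Pol(\max(\phi_1,\phi_2))=\min(\tr_H\Pol(\phi_1),\tr_H\Pol(\phi_2)).
\end{equation}

We define $S_x=\Pol(-F(x,\cdot))$. Two choices of $F$ differ by a function pluriharmonic in $y$, so $S_x$ is a closed positive current on all of $Y$. It is supported on $E_x$. Since $\Pol$ is additive and, by (\ref{eq:min}), order reversing, $S_x$ is convex in $x$. Write $S=\frac i2\sum S_{lm}dz_l\wedge d\bar z_m$.

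\begin{Lem}\label{Lem:eq}
The functions $u,\Phi$ are locally integrable, and the equations in assertion 2 of Theorem \ref{Thm:str} hold for this $S$. Moreover, $\partial S_{lm}/\partial x_j$ is symmetric in $j,l,m$.
\end{Lem}
\begin{proof}
Take a simplex in $\t^*$ with vertices $x^0,\dots,x^n$ and put $E=\bigcup E_{x^m}$. For $y\notin E$ the simplex lies in $\Omega_y$. By convexity, $|F(\cdot,y)|\leqslant\mathrm{const}+\sum|F(x^m,y)|$ on it. On a smaller simplex the gradient of $F(\cdot,y)$ and the integral of its Hessian are bounded by a multiple of the same quantity. Psh functions are locally square integrable. So $u\in L^2_{loc}$, $\Phi\in L^1_{loc}$, and these are the distributional derivatives of $F$ in $x$.

As $E$ is closed and polar, there are smooth functions of $y$ that vanish near $E$ and tend to 1 in $W^{1,2}_{loc}$. Multiplying test functions by them, we see that the first order equation (P2) holds across $E$. By (b), $-dd^cF(x,\cdot)=\Phi^\flat+S_x$. Differentiation in $x$ gives (\ref{eq:S}). The symmetry follows from (\ref{eq:S}), (P2) and the conjugate of (P2).
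\end{proof}

\begin{Lem}\label{Lem:lat}
Let $\Sigma$ be a closed positive $(1,1)$-current carried by a locally pluripolar set.
\begin{enumerate}
\item Every closed positive current $S\leqslant\Sigma$ equals $h\Sigma$ for a Borel function $0\leqslant h\leqslant1$.
\item There is a $\sigma$-algebra $\mathcal B$ such that, for a locally bounded Borel function $h$, the current $h\Sigma$ is closed if and only if $h$ is $\mathcal B$-measurable.
\end{enumerate}
\end{Lem}
\begin{proof}
By (b), each of $S,\Sigma$ is $\Pol$ of its local potential. Let $Q',Q$ be their matrices of densities with respect to the trace measure of $\Sigma$. By (\ref{eq:min}), at almost every point and for every rational $r>0$ the function $\min(\tr_HQ',r\tr_HQ)$ is linear in $H^{-1}$. The minimum of two linear functions on an open cone is linear only if one dominates the other. So $Q'\leqslant rQ$ or $Q'\geqslant rQ$ for every such $r$, and $Q'$ is proportional to $Q$.

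Let $h_1\Sigma,h_2\Sigma$ be closed. Locally we may add a constant and assume $h_j\geqslant0$. Then (\ref{eq:min}) and (a) show that $\min(h_1,h_2)\Sigma$ is closed. So the functions in question form a vector lattice that contains the constants and is stable under locally bounded pointwise limits. Assertion 2 follows, with $\mathcal B$ the family of sets whose indicators lie in this lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:str}]
Put $\Sigma=\sum_{x\in\Q^n}\varepsilon_xS_x$, where the $\varepsilon_x>0$ are so small that the series converges. Let $\sigma$ be its trace measure and $Q(y)$ its matrix of densities. By Lemma \ref{Lem:lat} and convexity, $S_x=h(x,\cdot)\Sigma$ for all $x$, with $h(x,\cdot)$ bounded and $\mathcal B$-measurable. For $\sigma$-almost every $y$ the function $h(\cdot,y)$ is convex, nonnegative and zero on $\Omega_y$. It is nonconstant because $\sum\varepsilon_xh(x,y)=1$.

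By Lemma \ref{Lem:eq}, $Q_{lm}(y)\,\partial h/\partial x_j$ is symmetric in $j,l,m$ for almost all $y$. Hence $Q(y)=k\otimes k$ for a real unit vector $k=k(y)$, and $h(x,y)$ depends only on $\la k,x\ra$ and $y$. Taking the second derivative of this convex function of one variable, we get a unique positive measure $m_y$ on $\mathcal F$ with
$$h(x,y)=\int(\la k,x\ra-t)_+\,dm_y(f)$$
that is carried by the triples with $k=\pm k(y)$, $a=\la k,\psi(y)\ra$.

The matrix $Q(y)$ is a Borel function of the values $h(x,y)$, $x\in\Q^n$, so it is $\mathcal B$-measurable. Therefore
$$d\Big(\sum_lQ_{jl}z_l\,\Sigma\Big)=k_j\la k,dz\ra\wedge\Sigma=0,$$
and $Q\psi$ is $\mathcal B$-measurable too. It follows that for every $\theta\in C_c(\mathcal F)$ the bounded function $y\mapsto\int\theta\,dm_y$ is $\mathcal B$-measurable.

Choose a finite symmetric measure $\nu$ on $\mathcal F$ with respect to which the image of $\sigma(dy)m_y(df)$ is absolutely continuous, and disintegrate: $\sigma(dy)m_y(df)=2\pi\sigma_f(dy)\nu(df)$. The positive current $\frac i2\sigma_f\,d\ell_f\wedge d\bar\ell_f$ is supported on $\{\ell_f\circ\psi=0\}$. Its integral against $\theta\nu$ is $\frac1{2\pi}(\int\theta\,dm_y)\Sigma$, which is closed. So for almost every $f$ the current itself is closed. By the support theorem (\cite{Dem}, Chapter III, \S2) it is an effective $\R$-divisor $Z_f$. This proves assertion 2.

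Since $S_x$ is supported on $E_x$, for almost every $f$ we have $\supp Z_f\subset E_x$ for all $x\in\Q^n$ with $\la k,x\ra>t$. As $\Omega_y$ is open, assertion 1 follows.
\end{proof}

Let $\|Z\|$ denote the area measure of a divisor $Z$. Differentiating the trace of (\ref{eq:S}), we obtain
\begin{equation}\label{eq:Riesz}
-\Delta\Phi=2\pi\int k\otimes k\ \delta(\la k,x\ra-t)\,\|Z_f\|\,d\nu(f).
\end{equation}
In particular, $\varphi=\tr\Phi$ is a nonnegative superharmonic function on $\t^*\times Y$.

\begin{Rem}
If $Y=\t_\C^*$, then (\ref{eq:Riesz}) and the Riesz decomposition give $\Phi=\Phi_0+\int\frac{k\otimes k}{2r_f}\,d\nu'(f)$. Here $\Phi_0\geqslant0$ is constant, $\nu'$ is a positive measure, and $r_f$ is the distance to the flat $\{\la k,x\ra=t,\ \ell_f=0\}$. For complete metrics this formula, with $\nu'$ discrete, is due to \cite{B}, \cite{DS}.
\end{Rem}

\section{The obstruction}\label{S:obs}
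Let $\beta$ be a real closed $(2n-2)$-form on $Y$ with compact support. Put $n_f=\int_{Z_f}\beta$.

\begin{Prop}\label{Prop:c}
Let $c$ be the class of a system of potentials.
\begin{enumerate}
\item If $n_f=0$ for almost all $f$, then $\la c,\beta\ra=0$.
\item If $[Z_f]+[Z_{-f}]=0$ in $H^2(Y,\R)$ for almost all $f$, then
$$c=\frac12\int\ell_f\otimes[Z_f]\,d\nu(f).$$
The integral converges absolutely after pairing with any $\beta$.
\end{enumerate}
\end{Prop}

We will give $x$ imaginary values and restrict to complex null planes, an idea taken from the twistor theory of monopoles \cite{H}. To make this possible we first convolve with a Gaussian.

\begin{proof}
The mean of $\varphi$ over a ball decreases as the radius grows. So its integral over a small ball is at most $2^{3n}$ times its integral over any equal ball whose center lies in the first one. Hence the integrals of $\varphi$ grow at most exponentially in $x$, locally uniformly in $y$. The same then holds for $\Phi$, for $u$, and for the measure (\ref{eq:Riesz}). Also, by Theorem \ref{Thm:str}(1), $t$ is bounded below for almost all $f$ such that $Z_f$ meets a given compact set.

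So we can convolve in $x$ with $(2\pi)^{-n/2}e^{-|x|^2/2}$. The results $\widetilde u,\widetilde\Phi,\widetilde S$ are entire functions of $x\in\C^n$ with values in measures, and they satisfy the equations of Theorem \ref{Thm:str}. We may substitute a smooth function of $z$ for $x$, and the chain rule applies. The differences $u^\iota-u^{\iota'}$ are unchanged by the convolution.

For $|\zeta|=1$ substitute $x=\frac12(\zeta^{-1}z-\zeta\bar z)=i\Im(z/\zeta)$ into
$$\eta_j^\iota=\sum_l\Big(-2i\,\frac{\partial\widetilde u^\iota_j}{\partial z_l}\,dz_l+i\zeta\,\widetilde\Phi_{jl}\,d\bar z_l\Big).$$
These currents satisfy the assumption of Lemma \ref{Lem:class}. After the substitution, the total derivatives in $z_l$ and $\bar z_l$ are $\partial_{z_l}+\frac1{2\zeta}\partial_{x_l}$ and $\partial_{\bar z_l}-\frac\zeta2\partial_{x_l}$. The $(2,0)$ and $(0,2)$ parts of $d\eta_j$ vanish by the symmetry of the derivatives of $\Phi$. The coefficient of $dz_l\wedge d\bar z_m$ is
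$$2i\,\partial_{z_l}\partial_{\bar z_m}\widetilde u_j-i\zeta\,\partial_{z_l}\widetilde\Phi_{jm}+i\zeta\,\partial_{z_l}\widetilde\Phi_{jm}+\frac i2\,\partial_{x_l}\widetilde\Phi_{jm}.$$
By (\ref{eq:S}), $d\eta_j=-\partial\widetilde S/\partial x_j$. By (P2), $\sum dz_j\wedge\eta_j=2\zeta\widetilde\Phi^\flat$.

Let $\chi$ be the entire extension of the standard Gaussian distribution function, and put $\chi_\zeta(f)=\chi(i\Im(a/\zeta)-t)$. On $Z_f$ we have $\la k,z\ra=a$. Hence $c(\lambda)$ is represented by
$$\frac\zeta\pi\,\widetilde\Phi^\flat\big|_{x=i\Im(z/\zeta)}+\int\chi_\zeta(f)\,\ell_f(\lambda)\,[Z_f]\,d\nu(f).$$
Replacing $\zeta$ by $-\zeta$ conjugates both the restricted current $\widetilde\Phi^\flat$ and $\chi_\zeta$. Pair the two representatives with $\beta$, divide by $\zeta$, add, and take real parts. The terms with $\widetilde\Phi^\flat$ cancel, and we get
\begin{equation}\label{eq:c}
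\Re\frac{\la c(\lambda),\beta\ra}{\zeta}=\int\Re\chi_\zeta(f)\,\Re\frac{\ell_f(\lambda)}{\zeta}\ n_f\,d\nu(f).
\end{equation}
Taking $\zeta=1,i$ proves assertion 1.

In assertion 2 we have $n_{-f}=-n_f$. Since $n_f=0$ for $t\ll0$, it also vanishes for $t\gg0$. So $\ell_fn_f$ is integrable. This function is even in $f$, and $\chi_\zeta(f)+\chi_\zeta(-f)=1$. Therefore we may replace $\chi_\zeta$ by $\frac12$ in (\ref{eq:c}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Restrict the structure to $X^+$. Apply Propositions \ref{Prop:GH} and \ref{Prop:c}(1), with $\beta$ Poincar\'e dual to the given homology class.
\end{proof}

\section{Existence}\label{S:ex}
Here we prove Theorem \ref{Thm:2}. We first construct the metric on $X^+$ and then extend it to $X$.

\begin{Lem}\label{Lem:prim}
Let $U$ be a ball and $\Psi$ a smooth real symmetric matrix function on $\t^*\times U$. Suppose that $\partial_{x_m}\Psi_{jl}$ and $\partial_{z_m}\Psi_{jl}$ are symmetric in $j,l,m$, and that $(\partial_{x_j}\partial_{x_l}+4\partial_{z_j}\partial_{\bar z_l})\Psi=0$. Then $\Psi=\partial u/\partial x$ for a smooth map $u$ satisfying (P2) and (P3), with $\Psi$ in place of $\Phi$.
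\end{Lem}
\begin{proof}
Put $u_j=\int_0^x\sum_l\Psi_{jl}dx_l+b_j(z)$, where the real functions $b_j$ solve $dd^cb_j=-\partial_{x_j}\Psi^\flat(0,\cdot)$. Then (P3) holds. The form $\sum\partial b_j\wedge dz_j$ is holomorphic and closed, so it equals $\sum dh_j\wedge dz_j$ with $h_j$ holomorphic. Replacing $b_j$ by $b_j-2\Re h_j$ gives (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
In case 2, number the walls by $\alpha=1,2,\dots$, put $Z_\alpha^0=Z_\alpha$, and scale $\ell_\alpha$ so that (A1) holds. Then (A3) holds. Condition (A2) holds for all $t_\alpha$, because the vectors $k_D$, $D\ni y$, are linearly independent. As in \cite{AKL}, we move the poles far away: we choose $t_\alpha$ so that $|s_\alpha(x)|\geqslant2^\alpha|k_\alpha|^2$ for $|x|\leqslant\alpha$. From now on the two cases are treated together.

{\it Step 1. A system of potentials.} Put $\epsilon_\alpha=+1$ on $Z_\alpha^+\cup Z_\alpha^0$ and $\epsilon_\alpha=-1$ on $Z_\alpha^-$. Let
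$$\Omega=\{(x,y)\mid\epsilon_\alpha(y)s_\alpha(x)>0\text{ whenever }y\in Z_\alpha\}.$$
This set is open and has convex fibers. They are nonempty by (A1), (A2) and the independence of the $k_D$, $D\ni y$.

Let $Z_\alpha=\varpi_\alpha^{-1}(o_\alpha)$, where $\varpi_\alpha:Y\to C_\alpha$. The manifold $\R\times C_\alpha$ has a flat metric with local coordinates $(s_\alpha,\ell_\alpha)$. Put $r_\alpha=(s_\alpha^2+|\ell_\alpha|^2)^{1/2}$. The function $1/(2r_\alpha)$ is positive and superharmonic. So there is a Green function $0<G_\alpha\leqslant1/(2r_\alpha)$ whose only pole is $(0,o_\alpha)$, with principal part $1/(2r_\alpha)$. Set
$$\Phi=\mathrm{Id}+\sum_\alpha G_\alpha(s_\alpha(x),\varpi_\alpha(y))\,k_\alpha\otimes k_\alpha.$$
The series converges locally uniformly off the poles. Its terms are harmonic and satisfy the equations of Lemma \ref{Lem:prim}. On a small ball $U$ around $y$ define
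\begin{equation}\label{eq:u}
u=\sum_{\alpha:\,y\in Z_\alpha}\frac{\epsilon_\alpha}2\log(r_\alpha+\epsilon_\alpha s_\alpha)\,k_\alpha+u^{reg}.
\end{equation}
Here $u^{reg}$ is given by Lemma \ref{Lem:prim} for $\Psi=\Phi-\sum_{y\in Z_\alpha}k_\alpha\otimes k_\alpha/(2r_\alpha)$.

Then $\partial u/\partial x=\Phi$, and (P2), (P3) hold. Fix a fiber of $\Omega|_U$ and a point $x_0$ in it. By (\ref{eq:u}), $\la u,x-x_0\ra\to+\infty$ at the boundary of the fiber. Since $\Phi\geqslant\mathrm{Id}$, we also have $|u|\to\infty$ as $|x|\to\infty$. So on the fiber $u$ is a proper local diffeomorphism to $\t$, hence a bijection. Thus (P1) holds.

{\it Step 2. Its class.} Near the set $\{\ell_\alpha=0,\ \epsilon_\alpha s_\alpha<0\}$ the $\alpha$-th term of (\ref{eq:u}) equals $\epsilon_\alpha k_\alpha\log|\ell_\alpha|$ plus a smooth function. By the Poincar\'e--Lelong formula,
$$S_x=2\pi\sum_\alpha\big((s_\alpha)_+[Z_\alpha^-]+(-s_\alpha)_+[Z_\alpha^+\cup Z_\alpha^0]\big).$$
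As $[Z_\alpha]=0$ in cohomology, Proposition \ref{Prop:c}(2) gives $c=\sum\ell_\alpha\otimes[Z_\alpha^-]=c(X)$. By Proposition \ref{Prop:GH}, we get a compatible structure on $X^+$.

{\it Step 3. Extension to $X$.} This question is local on $Y$. We use the model $M$ of (\ref{eq:model}) over $U$, and the corresponding basis of $\Lambda$. Number the walls so that $D_j\subset Z_j^0$. Give $M$ its flat hyperk\"ahler structure $\omega_A^0$, with the real moment map $x$ normalized by $s_j=(|v_j|^2-|v_j'|^2)/2$. Its potential is $u_j^0=\frac12\log(r_j+s_j)$ for $j\leqslant d$ and $u_j^0=x_j$ for $j>d$. Put $\Phi^0=\partial u^0/\partial x$.

Let $\Omega'\supset\Omega|_U$ be defined by the inequalities with $y\in Z_\alpha^\pm$ only, and let $M'\subset M$ be its preimage. The function $b=u-u^0$ is smooth on $\Omega'$. So
$$\Xi:M'\to M|_U,\qquad P\mapsto\exp(ib)P,$$
is a smooth map. On the dense subset $M'\cap X^+$, the pullbacks of our three forms are given by (\ref{eq:GH}) with $\vartheta=\vartheta^0+d^cb$ and $\Phi=\Phi^0+\partial b/\partial x$. They differ from the $\omega_A^0$ by smooth forms coming from $\Omega'$, so they extend smoothly to $M'$.

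The top power of each of these forms is $\det\Phi/\det\Phi^0$ times the flat one. This ratio is locally bounded away from zero, because $\Phi$ is uniformly positive definite and $\Phi-\Phi^0$ is locally bounded. So the extended forms are nondegenerate, and by continuity they define a hyperk\"ahler structure on $M'$. Since $\Xi^*\omega$ is nondegenerate, $\Xi$ is a local diffeomorphism.

It remains to check that $\Xi$ is bijective. It preserves every $T_\C$-orbit $O$. The flat moment map identifies $O/T$ with the set of $x$ having prescribed signs of the $s_j$, for those $j$ with $\pi(O)\in D_j$. By (A2), $(O\cap M')/T$ is a nonempty relatively open convex polyhedron. On it, $\Xi$ is given by the components $u_j$ for which the sign $0$ is not prescribed. Its Jacobian is a principal submatrix of $\Phi$. The properness argument of Step 1 now shows that $O\cap M'\to O$ is bijective.
\end{proof}

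\section{The algebraic case}\label{S:alg}
In this section $\psi$ is a morphism of affine varieties. We fix a system of potentials and put $W_f=Z_f+Z_{-f}$. Let $|W_f|$ be the sum of the coefficients of $W_f$.

\begin{Lem}\label{Lem:growth}
The function $\varphi=\tr\Phi$ is tempered in $x$, locally uniformly in $y$, and
$$\int\frac{|W_f|\,d\nu(f)}{1+|t|+|a|}<\infty.$$
\end{Lem}
\begin{proof}
Over a dense Zariski open set, $\psi$ is a finite covering. The sum $\psi_*\varphi$ over its sheets is nonnegative and superharmonic. So it extends across a polar set to a superharmonic function on $\t^*\times\t_\C^*=\R^{3n}$. Its means over large balls about the origin are bounded, which gives the first claim.

The sum of $\varphi$ over any set of local sheets differs from $\psi_*\varphi$ by a function that extends superharmonically for the same reason. So the Riesz measure of $\psi_*\varphi$ dominates the image of $-\Delta\varphi$. Since $\psi_*\varphi\geqslant0$, the function $(1+|(x,z)|)^{2-3n}$ is integrable against this measure. Its integral over the flat of $f$ is comparable to $(1+|t|+|a|)^{-1}$. Every leaf maps onto a dense Zariski open subset of its hyperplane, so (\ref{eq:Riesz}) gives the second claim.
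\end{proof}

For $k\in\t\setminus0$ let $\varpi_k:Y\to C_k$ be the Stein factorization of $\la k,\psi\ra$. That is, $C_k$ is the image of $Y$ in the normalization of the affine line in $\C(Y)$. The fibers of $\varpi_k$ are walls, and all but finitely many of them are connected.

\begin{Prop}\label{Prop:desc}
For almost every $f=(k,t,a)$ the divisor $W_f$ is a linear combination of fibers of $\varpi_k$.
\end{Prop}
\begin{proof}
Let $|k_0|=1$ and $\varpi_{k_0}(y)=\varpi_{k_0}(y')$, and put $a_0=\la k_0,\psi(y)\ra$. Choose small balls $U,U'$ around $y,y'$. For $(k,a)$ near $(k_0,a_0)$, let $L(k,a)$ and $L'(k,a)$ be the leaves of $\la k,z\ra=a$ that meet $U$ and $U'$. Let $m(f),m'(f)$ be their coefficients in $W_f$. By the Lindel\"of property, it suffices to show that $m=m'$ for almost all $f$ with $(k,a)$ near $(k_0,a_0)$.

For small $\varepsilon$ we have $L(k_0,a)=L'(k_0,a)$ when $0<|a-a_0|\leqslant3\varepsilon$. A path in a leaf can be deformed into all nearby leaves. By compactness, there is a neighborhood $N$ of $k_0$, contained in an open hemisphere, such that
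\begin{equation}\label{eq:LL}
L(k,a)=L'(k,a)\quad\text{for }k\in N,\ \varepsilon\leqslant|a-a_0|\leqslant2\varepsilon.
\end{equation}

Let $\widehat\varphi$ be the Fourier transform of $\varphi$ in $x$, considered at the frequencies $\tau k$ with $\tau\ne0$, $k\in N$. By (P1) and (P2) in their distributional form, $\varphi$ is annihilated by $\partial_{x_j}\partial_{z_l}-\partial_{x_l}\partial_{z_j}$ and by the conjugate operators. So $\widehat\varphi$ is constant along the fibers of the submersion $(\tau,k,y)\mapsto(\tau,k,\la k,\psi(y)\ra)$. Over $U$ and $U'$ it is therefore the pullback of distributions $v,v'$ in $(\tau,k,a)$. By (\ref{eq:LL}), $v=v'$ for $\varepsilon<|a-a_0|<2\varepsilon$. By (\ref{eq:Riesz}), $(\tau^2-\Delta_a)(v-v')$ is a nonzero constant times the Fourier transform in $t$ of $(m-m')\nu$.

Choose a smooth function $\rho(a)$ equal to 1 for $|a-a_0|\leqslant\frac32\varepsilon$ and supported in $|a-a_0|<2\varepsilon$. Put $\kappa=\rho\,(m-m')\nu$, restricted to $k\in N$. For $\theta\in C_c^\infty(N)$ let $V_\theta$ be the Newton potential of the image of $\theta\kappa$ in the space $\R^3$ of pairs $(t,a)$. It converges by Lemma \ref{Lem:growth}. For $\tau\neq0$ the operator $\tau^2-\Delta_a$ has no tempered kernel. So for $\tau\neq0$ the Fourier transform of $V_\theta$ in $t$ is proportional to $\rho(v-v')$ paired with $\theta$. Hence $V_\theta$ is a polynomial in $t$ for $|a-a_0|>3\varepsilon$. There it is $O(1+|t|)$, so $\partial_t^2V_\theta=0$.

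Disintegrate $\kappa$ over $k$ into signed measures $\kappa_k$ on $\R^3$, with Newton potentials $V_k$. Since $\theta$ is arbitrary, for almost every $k$ we have $\partial_t^2V_k=0$ on $|a-a_0|>3\varepsilon$. By Theorem \ref{Thm:str}(1), the part of $\kappa_k$ with $|t|<R$ is carried by those $a$ for which $L(k,a)\cap U$ or $L'(k,a)\cap U'$ lies in $E_{Rk}\cup E_{-Rk}$. These $a$ form a closed polar subset of $\C$.

Thus $\supp\kappa_k$ has connected complement in $\R^3$ and misses almost every line $\R\times\{a\}$. Off the support $\partial_t^2V_k$ is harmonic, so it vanishes there. Hence $V_k$ is affine in $t$ for almost all $a$, and $\partial_t^2\kappa_k=0$. But $(1+|t|)^{-1}$ is integrable against $|\kappa_k|$. So $\kappa_k=0$.
\end{proof}

Now suppose that the system comes from a compatible structure on all of $X$. Let $t_D$ be the constant value of $\la k_D,\mu_I\ra$ on $X_D$, and put $\Gamma_D=\{x\mid\la k_D,x\ra=t_D\}\times D$. The next lemma is close to the local analysis in \cite{B}, Section 4.

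\begin{Lem}\label{Lem:true}
The image $\widehat\Omega$ of $(\mu_I,\pi):X\to\t^*\times Y$ is open. On $\widehat\Omega$ the measure (\ref{eq:Riesz}) is carried by the sets $\Gamma_D$. The contribution of $\Gamma_D$ to $S_x$ is $2\pi(t_D-\la k_D,x\ra)_+[D]$.
\end{Lem}
\begin{proof}
The function $\la k_D,\mu_I\ra$ strictly increases along the nonconstant trajectories $\exp(isk_D)P$. By the local model, the orbits in $\pi^{-1}(y)$ are therefore distinguished by the signs of $\la k_D,\mu_I\ra-t_D$, $D\ni y$. On each orbit, $\mu_I$ is injective modulo $T$ by strict convexity. So $X/T\to\t^*\times Y$ is injective. By the local model, $X/T$ is a topological $3n$-manifold, so this map is open.

Points with nontrivial stabilizer map to $\bigcup\Gamma_D$. On the rest of $\widehat\Omega$ the inverse Gram matrix $\Phi$ is smooth, hence harmonic. So near a general point of $\Gamma_D\cap\widehat\Omega$ we have $\Phi=m\,k_D\otimes k_D/(2r)+O(1)$. Here $r$ is the norm of the hyperk\"ahler moment map of $k_D$, normalized to vanish on $X_D$. The Gram matrix is locally bounded, so for the velocity field $\xi$ of $k_D$ we get
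$$|\xi|^{-2}=\min_{\la k_D,v\ra=1}\Phi(v,v)=\frac m{2r}+O(1).$$
The normal space of $X_D$ is a quaternionic line with weights $\pm1$. Hence $|\xi|^2/(2r)\to1$ as we approach $X_D$, and $m=1$. Finally, $\Omega_y\subset\{\la k_D,x\ra>t_D\}$ for $y\in D$, which fixes the sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
By Theorem \ref{Thm:2}, we only need to construct an arrangement from a compatible structure. We discard a null set of $f$ throughout. By Theorem \ref{Thm:str}(1), the divisors $Z_f$ and $Z_{-f}$ have no common leaf. So, by Proposition \ref{Prop:desc}, every fiber $Z$ of $\varpi_k$ occurring in $W_f$ splits into a part $Z^-\subset\supp Z_f$ and a part contained in $\supp Z_{-f}$. Moreover, $[W_f]=0$, so Proposition \ref{Prop:c}(2) applies.

First consider the finitely many pairs $(f,Z)$ such that $Z$ contains some $D\in\D$ and $(k,t)=(k_D,t_D)/|k_D|$. For each of them take the wall $(|k_D|\ell_f,Z)$ with the number $t_D$. Let $Z^0$ be the union of the leaves $D'\subset Z$ with $D'\in\D$ and $t_{D'}=t_D$, and put $Z^+=Z\setminus(Z^0\cup Z^-)$. By Lemma \ref{Lem:true}, $Z^0\subset\supp Z_{-f}$, and the pairs $(\pm f,Z)$ together contribute
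$$\tfrac12|k_D|\,\ell_f\otimes([Z^-]-[Z^0]-[Z^+])=|k_D|\,\ell_f\otimes[Z^-]$$
to $c(X)$.

The rest of $c(X)$ is the integral of a function with values in the convex cone generated by the classes $\ell_f\otimes[Z^-]$ of the remaining pairs. The space $H^2(Y,\A)$ is finite dimensional. In such a space the mean of a function with values in a convex set, closed or not, lies in that set. So the rest is a finite sum $\sum m\,\ell_f\otimes[Z^-]$ with $m>0$. For each term we add the wall $(m\ell_f,Z)$ with the number $mt$, and put $Z^0=\varnothing$, $Z^+=Z\setminus Z^-$. Now (A1) and (A3) hold.

To check (A2), let $x$ be the value of $\mu_I$ at a point of the closed orbit in $\pi^{-1}(y)$. Then $s_\alpha(x)=0$ if $y\in Z_\alpha^0$. Let $y$ lie in a leaf $L\subset Z_\alpha^\pm$. Since $x\in\overline{\Omega_y}$, Theorem \ref{Thm:str}(1) gives $\pm s_\alpha(x)\geqslant0$. The set $\{s_\alpha=0\}\times L$ is none of the $\Gamma_D$, so by Lemma \ref{Lem:true} it misses $\widehat\Omega$. As $(x,y)\in\widehat\Omega$, the inequality is strict.
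\end{proof}

In the next two examples, MF manifolds with the stated invariants exist by \cite{L}, Theorem 1.2.

\begin{Ex}\label{Ex:2}
Let $Y=\{(z_1,z_2,h)\mid h^2=1+z_1z_2,\ h\neq0\}$ and $\D=\varnothing$. The wall $z_1=0$ consists of two leaves $L_\pm=\{z_1=0,\ h=\pm1\}$. The class $[L_+]$ generates $H^2$ of the affine quadric. It stays nonzero in $H^2(Y,\R)$, since the removed divisor is irreducible and principal. Let $c(X)=z_1\otimes[L_+]$. This one wall, with $Z^-=L_+$ and $Z^+=L_-$, is an arrangement. So $X$ is hyperk\"ahler, although its Chern class is not torsion.
\end{Ex}

\begin{Ex}\label{Ex:3}
Let $Y=\{h_1^2=1+z_1z_2,\ h_2^2=1+z_1^2-z_2^2,\ h_1h_2\neq0\}$, and let $\D$ consist of
\begin{align*}
D_1&=\{z_1=0,\ h_1=1\},&D_2&=\{z_2=0,\ h_1=-1\},\\
D_3&=\{z_1+z_2=0,\ h_2=1\},&D_4&=\{z_1-z_2=0,\ h_2=-1\}.
\end{align*}
Take $k_{D_j}=(1,0),(0,1),(1,1),(1,-1)$. Suppose there is an arrangement, and let $t_j$ be the number attached to the wall with $D_j\subset Z^0$. After a translation, $t_1=t_2=0$.

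The general fibers of $z_1$ and of $z_2$ are connected. So the first two walls also contain the leaves $\{z_1=0,\ h_1=-1\}$ and $\{z_2=0,\ h_1=1\}$, each with a nonzero sign. The first leaf passes through $D_2\cap D_3$ and $D_2\cap D_4$, where (A2) forces $x=(t_3,0)$ and $x=(t_4,0)$. Hence $t_3t_4>0$. The second passes through $D_1\cap D_3$ and $D_1\cap D_4$, where $x=(0,t_3)$ and $x=(0,-t_4)$. Hence $t_3t_4<0$. So no $X$ with these $Y,\psi,\D$ has a compatible structure, whatever the class $c(X)$ is.
\end{Ex}

\section{An open problem}\label{S:open}
We have not obtained a necessary and sufficient condition for an arbitrary Stein manifold whose quotient has disconnected real hyperplane sections. Theorem \ref{Thm:str} and Proposition \ref{Prop:c} hold in that generality. However, our proof of Proposition \ref{Prop:desc} uses algebraicity, both for the growth estimate and for the connectedness of the general fibers of $\varpi_k$.

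\begin{Prob}
Suppose that $\D$ is finite and $H^2(Y,\R)$ is finite dimensional, but $Y$ is not algebraic. Can $X$ have a compatible hyperk\"ahler structure although there is no arrangement for $X$? If so, what replaces (A1)--(A3)?
\end{Prob}

\end{document}
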